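\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mh}{\mathrm{MHM}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\KM}{\mathsf{V}}
\newcommand{\MHT}{MHT_{y*}}
\newcommand{\Tv}{T^{\mathrm{vir}}_{y*}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Milnor--Hirzebruch classes via semistable reduction]
{Milnor--Hirzebruch classes of hypersurfaces\\ via semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

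\begin{abstract}
Cappell, Maxim, Sch\"urmann and Shaneson wrote the difference between the virtual and the motivic Hirzebruch class of a hypersurface $\{f=0\}$ as a sum over the singular strata, weighted by Hodge polynomials of Milnor fibers. Their proof rests on Sch\"urmann's specialization theorem for filtered $\DD$-modules. We give a short proof which does without that theorem. On a semistable model, the class of the nearby cycles is found by inclusion--exclusion and duality, and its agreement with the virtual class comes down to the identity $\exp(a)\exp(b)=\exp(a+b)$.
\end{abstract}

\maketitle

\section{Introduction}

When a smooth variety degenerates to a singular one, its invariants jump, and one would like to read the jump off the singularities. The model case is the Euler characteristic of a compact hypersurface with isolated singular points, where the correction is made of Milnor numbers. For arbitrary singularities, such formulae were proved for Chern classes by Parusi\'nski and Pragacz \cite{PP}, for $L$-classes by Cappell and Shaneson \cite{CS}, and for Hodge polynomials in \cite{CLMS}. The formula for the Hirzebruch classes of Brasselet--Sch\"urmann--Yokura \cite{BSY} is the main theorem of Cappell, Maxim, Sch\"urmann and Shaneson \cite{CMSS}. The purpose of this note is to give a simpler proof of it.

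\medskip

Let $M$ be a complex algebraic manifold of dimension $n+1$, and let $f:M\to\C$ be an algebraic function whose zero scheme $X$ has codimension one. Write $[X]$ for the divisor of $f$, and $X_{\rm sing}$ for the set of points of $X$ where $df=0$. By $H_*(X)$ we mean either the Chow group or the even-degree Borel--Moore homology. Let $T_y^*$ be the multiplicative characteristic class with power series
$$Q_y(\alpha)=\frac{\alpha(1+y)}{1-\exp(-\alpha(1+y))}-\alpha y\in\Q[y][[\alpha]].$$
As the normal bundle of $X$ is trivial, the \emph{virtual Hirzebruch class} of $X$ is
$$\Tv(X):=T_y^*(TM|_X-N_XM)\cap[X]=T_y^*(TM)\cap[X].$$

The transformation $\MHT$, recalled in Section \ref{back}, attaches a homology class to each complex of mixed Hodge modules. For a variety $Z$ it gives the classes
$$T_{y*}(Z):=\MHT(\Q^H_Z),\qquad IT_{y*}(Z):=\MHT(IC^H_Z[-\dim Z]),$$
the second for $Z$ pure-dimensional. Classes of closed subvarieties of $X$ are always pushed forward to $X$. The difference $\Tv(X)-T_{y*}(X)$ is the \emph{Milnor--Hirzebruch class}. For a graded mixed Hodge structure $H^*$ we put
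$$\chi_y(H^*):=\sum_{j,p}(-1)^j\dim \gr^p_F H^j_\C\cdot(-y)^p.$$

Fix an algebraic Whitney stratification $\VV$ of $X$ with connected strata. The set $\VV_0$ of \emph{singular strata} consists of the strata of dimension less than $n$ and, if $X$ is not reduced, of the $n$-dimensional strata along which $f$ vanishes to order at least two. We write $W<V$ if $W\subset\bar V\setminus V$, and then $c^\circ L_{W,V}$ is the open cone on the link of $W$ in $\bar V$. The Milnor fiber of $f$ at a point $v\in V$ is denoted by $F_v$. The groups $\tilde H^*(F_v;\Q)$ and $IH^*(c^\circ L_{W,V})$ carry mixed Hodge structures, being stalks of the vanishing cycles and of $IC^H_{\bar V}[-\dim V]$.

\begin{thm}[\cite{CMSS}]\label{main}
If all strata in $\VV_0$ are simply connected, then
\begin{equation}\label{first}
\Tv(X)-T_{y*}(X)=\sum_{V\in\VV_0}\bigl(T_{y*}(\bar V)-T_{y*}(\bar V\setminus V)\bigr)\cdot\chi_y(\tilde H^*(F_v;\Q)).
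\end{equation}
Moreover, with classes $\widehat{IT}_y(\bar V)$ defined for $V\in\VV_0$ by the recursion
\begin{equation}\label{rec}
\widehat{IT}_y(\bar V):=IT_{y*}(\bar V)-\sum_{W<V}\widehat{IT}_y(\bar W)\cdot\chi_y(IH^*(c^\circ L_{W,V})),
\end{equation}
one has
\begin{equation}\label{second}
\Tv(X)-T_{y*}(X)=\sum_{V\in\VV_0}\widehat{IT}_y(\bar V)\cdot\chi_y(\tilde H^*(F_v;\Q)).
\end{equation}
\end{thm}

\begin{remark}\label{weak}
For reduced $X$ this is exactly the statement of \cite{CMSS}. For non-reduced $X$ the multiple components have to be counted as singular, as the function $x^2$ on $\C$ shows. We also prove the sharper form of (\ref{first}) noted in \cite{CMSS}, in which $\VV_0$ is any finite partition of $X_{\rm sing}$ into connected locally closed algebraic submanifolds on which the vanishing cycles have constant cohomology sheaves.
\end{remark}

The difficulty of the theorem lies in the identity
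\begin{equation}\label{key}
\Tv(X)=\MHT(\Psi_f\Q^H_M),
\end{equation}
where $\Psi_f$ denotes nearby cycles. In \cite{CMSS} it is taken from Sch\"urmann's specialization theorem \cite{Sc1}, the Hodge-theoretic analogue of a theorem of Verdier on Chern classes \cite{Ve}; see also \cite[Prop.~3.3]{MSS} and \cite[\S4.3]{MS}. That argument studies the de Rham complex of a $\DD$-module under the Hodge and Kashiwara--Malgrange filtrations simultaneously. It arrives at an identity of classes of coherent sheaves, and transports this to homology by Verdier's Riemann--Roch theorem. We know of no other proof in the literature.

Our proof of (\ref{key}) computes no de Rham complex and needs no further Riemann--Roch theorem. Neither side changes when $f$ is replaced by a semistable model. There the monodromy is unipotent, so $(1+y)$ times the right-hand side is the class of the difference between the two restrictions, ordinary and exceptional, of the constant sheaf to the special fiber. Inclusion--exclusion and duality express this difference through smooth varieties, and a power series identity finishes the proof. The definition of nearby cycles is used once, to recall the standard fact that they are insensitive to taking a root of $f$. The one tool that we add is the classical semistable reduction theorem \cite{KKMS}.

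Several of the ideas have earlier sources. The class of the nearby cycles of a normal crossing degeneration is known from the work of Steenbrink \cite{St} and Denef--Loeser \cite{DL}, and resolutions are used to evaluate Hirzebruch classes of such objects in \cite[Prop.~5.7]{MSS}. Aluffi \cite{Al} treated Verdier's specialization of Chern classes by resolution, using as we do that classes supported on the special fiber specialize to zero. Our power series identity is a form of Hirzebruch's functional equation for the virtual $T_y$-genus \cite[\S11]{Hi}; compare also Weber's logarithmic formula in \cite{We}. The final summation over strata follows the rigidity argument of \cite{CMS,CMSS}, except that we obtain (\ref{second}) by showing that it agrees with (\ref{first}) term by term.

\section{Background on Hirzebruch classes and nearby cycles}\label{back}

We use the six operations and the duality $\mathbb D$ on Saito's categories $D^b\mh(-)$ \cite[\S4]{Sa2}. They are compatible with the functor $\rat$ to constructible complexes, which detects isomorphisms. For $Z$ smooth of dimension $d$ one has $\mathbb D\Q^H_Z\simeq\Q_Z^H(d)[2d]$.

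We work in Chow groups; the Borel--Moore statements follow by applying the cycle map. Our coefficient ring is $R:=\Q[y,y^{-1},(1+y)^{-1}]$. This loses nothing, because $H_*(X)\otimes\Q[y,y^{-1}]$ injects into $H_*(X)\otimes R$.

The homomorphism $\MHT:K_0(\mh(Z))\to H_*(Z)\otimes R$ of \cite{BSY} is defined from the underlying filtered $\DD$-module alone. It has the following properties \cite[\S5]{Sc2}.
\begin{enumerate}
\item[(H1)] It commutes with proper push-forward.
\item[(H2)] If $Z$ is smooth, then $T_{y*}(Z)=T_y^*(TZ)\cap[Z]$.
\item[(H3)] $\MHT(\MC\boxtimes H)=\MHT(\MC)\cdot\chi_y(H)$ for $H\in D^b\mh(pt)$. In particular, the Tate twist $(-1)$ multiplies $\MHT$ by $-y$.
\end{enumerate}

Let $g$ be a function on a variety $Y$, and let $k:\{g=0\}\to Y$ be the inclusion. Saito's nearby and vanishing cycle functors $\psi_g,\phi_g$ are exact on mixed Hodge modules, and $\psi_g$ kills those supported on $\{g=0\}$. The shifts $\Psi_g:=\psi_g[1]$ and $\Phi_g:=\phi_g[1]$ lift the usual topological functors, and
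\begin{equation}\label{tri}
[\Phi_g\MC]=[\Psi_g\MC]-[k^*\MC].
\end{equation}
A subscript $1$ denotes the summand on which the monodromy is unipotent. We need two general facts.
\begin{enumerate}
\item[(N1)] Nearby cycles commute with the cohomological direct images of a projective morphism \cite[Thm.~2.14]{Sa2}.
\item[(N2)] For a mixed Hodge module $\MC$, the objects $k^*\MC$ and $k^!\MC[1]$ are the cones of ${\rm can}:\psi_{g,1}\MC\to\phi_{g,1}\MC$ and ${\rm Var}:\phi_{g,1}\MC\to\psi_{g,1}\MC(-1)$ \cite[Cor.~2.24]{Sa2}. Hence
$$[k^*\MC]-[k^!\MC]=[\Psi_{g,1}\MC]-[\Psi_{g,1}\MC(-1)].$$
\end{enumerate}

We also need the invariance of nearby cycles under ramified base change. This is well known (see \cite{CDO} for more general cyclic covers), and we include the verification.

\begin{lemma}\label{root}
Let $\rho:M\times\C\to M\times\C$ be the map $(x,s)\mapsto(x,t)=(x,s^N)$. Let $\MC$ and $\MC'$ be mixed Hodge modules on $M\times\C$ with $\MC'\simeq\rho^*\MC$ over $\{s\ne0\}$. Then $\psi_t\MC$ and $\psi_s\MC'$ have isomorphic underlying filtered $\DD_M$-modules.
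\end{lemma}

\begin{proof}
Take the filtered left $\DD$-module of $\MC$, and invert $t$ in the module and in each $F_p$. Call the result $(B,F)$. Its Kashiwara--Malgrange filtration $\KM^\bullet B$ is the unique exhaustive decreasing filtration, indexed discretely by $\Q$, by coherent $\DD_M[t]\langle t\partial_t\rangle$-modules such that $t\KM^\alpha=\KM^{\alpha+1}$ and $t\partial_t-\alpha$ is nilpotent on $\gr_\KM^\alpha$. The filtered module of $\psi_t\MC$ is $\bigoplus_{-1<\alpha\le0}(\gr^\alpha_\KM B,F)$. This is its definition, since inverting $t$ changes neither $\KM^{>-1}$ nor the filtration $F$ on it \cite[\S\S3.1, 3.2, 5.1]{Sa1}.

The corresponding object for $\MC'$ is $B'=\bigoplus_{a=0}^{N-1}s^aB$, filtered summand by summand, with $s\partial_s(s^am)=s^a(a+Nt\partial_t)m$. By uniqueness,
$$\KM^\beta B'=\bigoplus_{a=0}^{N-1}s^a\,\KM^{(\beta-a)/N}B.$$
The claim follows, because $(\beta,a)\mapsto(\beta-a)/N$ is a bijection from $(-1,0]\times\{0,\dots,N-1\}$ onto $(-1,0]$.
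\end{proof}

Finally, we state the semistable reduction theorem in the form needed here. It does not require $f$ to be proper.

\begin{thm}[{\cite[Ch.~II]{KKMS}}]\label{ssr}
Suppose that $M$ is connected and that $f$ is smooth on $M\setminus X$. Then there are an integer $N\ge1$, an algebraic manifold $Y$ and a projective morphism
$$h=(\pi,g):Y\longrightarrow\{(x,s)\in M\times\C: f(x)=s^N\}$$
such that $h$ is an isomorphism over $\{s\neq0\}$, and the divisor $E$ of $g$ is reduced with simple normal crossings.
\end{thm}

\section{Milnor--Hirzebruch classes of hypersurfaces}

\subsection{The semistable case}

\begin{prop}\label{snc}
Let $g$ be a function on an algebraic manifold $Y$ whose divisor $E=E_1+\dots+E_r$ is reduced with simple normal crossings. Then
$$\MHT(\Psi_g\Q^H_Y)=T_y^*(TY)\cap[E]\quad\text{in }H_*(E)\otimes R.$$
\end{prop}

\begin{proof}
Let $k:E\to Y$ be the inclusion. Below, $I$ runs over the non-empty subsets of $\{1,\dots,r\}$. The intersection $E_I:=\bigcap_{i\in I}E_i$ is empty or smooth of codimension $|I|$. Inclusion--exclusion gives the first of the following equalities in $K_0(\mh(E))$, and the second is its dual:
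$$[k^*\Q_Y^H]=\sum_I(-1)^{|I|-1}[\Q^H_{E_I}],\qquad
[k^!\Q_Y^H]=\sum_I(-1)^{|I|-1}[\Q^H_{E_I}(-|I|)].$$
Locally $g=z_1\cdots z_m$. The monodromy of this function, given by rotating $z_1$, is isotopic to a translation of the torus $(S^1)^{m-1}$ onto which the Milnor fiber retracts, so it acts trivially on cohomology. Thus $\Psi_g\Q^H_Y=\Psi_{g,1}\Q^H_Y$, and (N2), (H1) and (H3) yield
\begin{equation}\label{link}
(1+y)\,\MHT(\Psi_g\Q_Y^H)=\sum_I\bigl(y^{|I|}-(-1)^{|I|}\bigr)\,T_{y*}(E_I).
\end{equation}

We evaluate the right-hand side by power series. Put $e_i:=c_1(\OO(E_i))$, and let $\mm$ be the ideal $(x_1,\dots,x_r)$ of $R[[x_1,\dots,x_r]]$. Define an $R$-linear map $\sigma:\mm\to H_*(E)\otimes R$ term by term, by
$$\sigma\Bigl(\prod_{i\in I}x_i^{a_i}\Bigr):=\prod_{i\in I}e_i^{a_i-1}\cap[E_I]\qquad(\text{all }a_i\ge1).$$
Monomials of degree greater than $\dim Y$ go to zero, so this makes sense. By transversality, $e_j\cap[E_I]=[E_{I\cup\{j\}}]$ for $j\notin I$. Hence $\sigma(x_jP)=e_j\cap\sigma(P)$ for all $j$ and all $P\in\mm$. Put $x:=x_1+\dots+x_r$. Since $E$ is principal, we have $e_1+\dots+e_r=0$, and therefore
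\begin{equation}\label{sig}
\sigma(x)=[E],\qquad \sigma(x\mm)=0.
\end{equation}

Let $u_i:=x_i/Q_y(x_i)\in\mm$. The normal bundle of $E_I$ is the restriction of $\bigoplus_{i\in I}\OO(E_i)$, so (H2) gives $T_{y*}(E_I)=T_y^*(TY)\cap\sigma(\prod_{i\in I}u_i)$. The right-hand side of (\ref{link}) is thus
\begin{equation}\label{prod}
T_y^*(TY)\cap\sigma\Bigl(\prod_{i=1}^r(1+yu_i)-\prod_{i=1}^r(1-u_i)\Bigr).
\end{equation}
With $q_i:=\exp(-(1+y)x_i)$, the definition of $Q_y$ reads $u_i=(1-q_i)/(1+yq_i)$, that is,
$$1-u_i=q_i\,(1+yu_i).$$
Since $q_1\cdots q_r=\exp(-(1+y)x)$, the argument of $\sigma$ in (\ref{prod}) equals
$$\bigl(1-\exp(-(1+y)x)\bigr)\prod_{i=1}^r(1+yu_i)\ \equiv\ (1+y)\,x\pmod{x\mm}.$$
By (\ref{sig}), the class (\ref{prod}) is $(1+y)\,T_y^*(TY)\cap[E]$. It remains to divide by $1+y$.
\end{proof}

\begin{example}
For $r=2$, the proposition and (\ref{link}) give
$$\Tv(E)=T_{y*}(E_1)+T_{y*}(E_2)-(1-y)\,T_{y*}(E_1\cap E_2).$$
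For a conic degenerating to two lines, the degree of the right-hand side is $2(1-y)-(1-y)=1-y$, the $\chi_y$-genus of the smooth conic.
\end{example}

\subsection{The general case}

\begin{thm}\label{near}
For any $M$ and $f$ as in the Introduction, $\MHT(\Psi_f\Q^H_M)=\Tv(X)$.
\end{thm}

\begin{proof}
We may assume that $M$ is connected. After removing the finitely many singular fibers of $f$ other than $X$, we can apply Theorem \ref{ssr}. Then $\pi:Y\to M$ is proper, and it is \'etale of degree $N$ over $M\setminus X$. Let $p:E\to X$ be its restriction. By Proposition \ref{snc}, it suffices to prove that
\begin{align}
p_*\MHT(\Psi_g\Q^H_Y)&=\MHT(\Psi_f\Q^H_M),\label{a}\\
p_*\bigl(T_y^*(TY)\cap[E]\bigr)&=T_y^*(TM)\cap[X].\label{b}
\end{align}

For (\ref{a}), let $\MC$ be the direct image of $\Q^H_M[n+1]$ under the graph embedding of $f$, so that $\psi_t\MC=\psi_f\Q^H_M[n+1]$. Regard $h$ as a map to $M\times\C$, and let $\MC':=H^0(h_*\Q^H_Y[n+1])$. Over $\{s\ne0\}$, the map $h$ is a closed embedding onto the preimage of the graph under $\rho$. So $\MC'\simeq\rho^*\MC$ there, and the other cohomology modules of $h_*\Q^H_Y[n+1]$ vanish there. By (N1), $[\psi_s\MC']=p_*[\psi_g\Q^H_Y[n+1]]$. Now (\ref{a}) follows from Lemma \ref{root} and (H1).

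For (\ref{b}), consider $\gamma:=\bigl(T_y^*(TY)-\pi^*T_y^*(TM)\bigr)\cap[Y]$. This class vanishes on $Y\setminus E$, where $\pi$ is \'etale, so it is the push-forward of a class $\delta$ on $E$ \cite[Prop.~1.8]{Fu}. Intersecting with the principal divisor $E$ gives $E\cdot\gamma=c_1(\OO(E))\cap\delta=0$ in $H_*(E)\otimes R$ \cite[Prop.~2.6]{Fu}. In other words,
$$T_y^*(TY)\cap[E]=\pi^*T_y^*(TM)\cap[E].$$
The divisor of $f\circ\pi=g^N$ is $NE$, and $\pi$ has degree $N$, so $p_*[E]=[X]$ \cite[Prop.~2.3(c)]{Fu}. The projection formula now gives (\ref{b}).
\end{proof}

\subsection{Summation over the strata}

For a locally closed subvariety $j_V:V\to X$, put
$$\tau(V):=\MHT(j_{V!}\Q^H_V)=T_{y*}(\bar V)-T_{y*}(\bar V\setminus V).$$
We write $\MC_v\in D^b\mh(pt)$ for the restriction of $\MC$ to a point $v$.

\begin{lemma}\label{sum}
Let $\MC\in D^b\mh(X)$, and let $\mathcal P$ be a finite set of disjoint, connected, locally closed algebraic submanifolds of $X$. Suppose that the cohomology sheaves of $\rat\,\MC$ are constant on each $V\in\mathcal P$ and vanish outside the union of these. Then, for any choice of points $v\in V$,
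$$\MHT(\MC)=\sum_{V\in\mathcal P}\tau(V)\cdot\chi_y(\MC_v).$$
\end{lemma}

\begin{proof}
By additivity, $[\MC]=\sum_V[j_{V!}j_V^*\MC]$. In view of (H3), it is enough to show that $\mathcal N:=j_V^*\MC$ has the same class as $a^*\mathcal N_v=\Q^H_V\boxtimes\mathcal N_v$, where $a:V\to pt$.

The perverse cohomology objects of $\rat\,\mathcal N$ are shifts of its constant cohomology sheaves. So we may assume that $\rat\,\mathcal N$ is a constant sheaf in degree zero. Then $a_*\mathcal N$ has no cohomology in negative degrees, and truncation gives a morphism $H:=H^0(a_*\mathcal N)\to a_*\mathcal N$. Its adjoint $a^*H\to\mathcal N$ is an isomorphism on the underlying sheaves, hence an isomorphism. Restricting it to $v$ gives $H\simeq\mathcal N_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{weak}]
By Theorem \ref{near} and (\ref{tri}),
\begin{equation}\label{van}
\Tv(X)-T_{y*}(X)=\MHT(\Phi_f\Q^H_M).
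\end{equation}
The stalk of $\Phi_f\Q^H_M$ at $v$ has cohomology $\tilde H^*(F_v;\Q)$, which is zero outside $X_{\rm sing}$. So Lemma \ref{sum} gives (\ref{first}) for any partition as in Remark \ref{weak}.

Now let $\VV$ be a Whitney stratification. The complex $\Psi_f\Q_M$ is the restriction to $X$ of the derived direct image of a local system (of infinite rank) on $M\setminus X$. By the Thom--Mather isotopy theorem, the pair $(M,X)$ is locally a product along each stratum. Hence $\Psi_f\Q_M$, and with it $\Phi_f\Q_M$, has locally constant cohomology sheaves on the strata. Those of $\Phi_f\Q_M$ are constant on the simply connected strata in $\VV_0$. They vanish on the remaining strata, where $df\neq0$. Lemma \ref{sum} again gives (\ref{first}).

Finally, let $V\in\VV_0$. All strata $W<V$ lie in $\VV_0$, and the intersection complex of $\bar V$ has locally constant, hence constant, cohomology sheaves on them \cite{GM}. Lemma \ref{sum}, applied to $IC^H_{\bar V}[-\dim V]$, gives
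$$IT_{y*}(\bar V)=\tau(V)+\sum_{W<V}\tau(W)\cdot\chi_y(IH^*(c^\circ L_{W,V})).$$
Thus the classes $\tau(V)$ satisfy the recursion (\ref{rec}), and $\widehat{IT}_y(\bar V)=\tau(V)$ by induction on $\dim V$. So (\ref{second}) is the same sum as (\ref{first}).
\end{proof}

\section{Concluding remarks}

Formula (\ref{van}) was obtained without any hypothesis on the strata. In the same generality, (\ref{link}) and (\ref{a}) express the virtual class through the smooth pieces of any semistable model:
$$\Tv(X)=\sum_{I\neq\emptyset}(-1)^{|I|-1}\,\chi_y(H^*(\mathbb P^{|I|-1}))\cdot p_*T_{y*}(E_I).$$

Sch\"urmann's theorem \cite{Sc1} is stronger than Theorem \ref{near}: it applies to every mixed Hodge module, and it holds already in the Grothendieck group of coherent sheaves. We do not reprove it in that generality. Theorem \ref{main} needs only the constant module, for which the strata of a semistable model reduce everything to the normalization (H2).

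\end{document}
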